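\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{corol}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{theoremEFS}{Theorem EFS}
\newtheorem*{theoremBBEK}{Theorem BBEK}
\newtheorem*{theoremBH}{Theorem BH}

\begin{document}

\title{Self-similar tilings and Lagrange constants along geometric progressions}
\author{Claude}
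\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct real numbers $\alpha$ for which the Lagrange constants $c(6^k\alpha)$ do not tend to zero. Thus a problem of Badziahin, Bugeaud, Einsiedler and Kleinbock has a negative answer even when the multipliers are confined to the powers of one integer. The same numbers satisfy $c(6^k\alpha)\gg k^{-\log 2/\log 3}$ for every $k$. Both statements hold for every base of the form $6m^2$, and a suitable choice of base makes the exponent arbitrarily small. The proof uses an explicit self-similar tiling with six labels whose squares are relations in $\PGL_2(\QQ)$.
\end{abstract}

\section{Introduction}

\subsection{Lagrange constants of multiples}

Write $\|x\|$ for the distance from $x$ to $\ZZ$. The \textit{Lagrange constant} of a real number $\alpha$ is
$$
c(\alpha):=\liminf_{q\to\infty} q\cdot\|q\alpha\|.
$$
It is positive exactly when $\alpha$ is badly approximable, and for $n\in\NN$ one has
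\begin{equation}\label{eq_trivial}
c(\alpha)/n\le c(n\alpha)\le n\,c(\alpha).
\end{equation}
Einsiedler, Fishman \& Shapira~\cite{EFS} used measure rigidity to show that the multiples of a number cannot all be badly approximable with the same constant.

\begin{theoremEFS}
If $\alpha$ is badly approximable then $\inf_{n\in\NN}c(n\alpha)=0$.
\end{theoremEFS}

This led Badziahin, Bugeaud, Einsiedler \& Kleinbock~\cite[Problem 3.2]{BBEK} to ask for more.

\begin{problem}\label{prob1}
Does $c(n\alpha)$ tend to zero as $n\to\infty$ for every badly approximable $\alpha$?
\end{problem}

They also gave a positive answer for a large class of numbers~\cite[Theorem 3.3]{BBEK}.

\begin{theoremBBEK}
Suppose that some tail of the continued fraction of $\alpha$ is a recurrent word; for example, $\alpha$ may be any quadratic irrational. Then $c(n\alpha)\ll_\alpha 1/n$.
\end{theoremBBEK}

In the other direction, Badziahin \& Harrap~\cite{BH} applied their theory of Cantor-winning sets to show that no rate of decay can hold for all $\alpha$.

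\begin{theoremBH}
If $g(n)\to\infty$ then the set of $\alpha\in[0,1]$ with $\limsup_{n\to\infty}g(n)c(n\alpha)>0$ is $1$-Cantor-winning. In particular it has full Hausdorff dimension.
\end{theoremBH}

Broderick, Fishman \& Simmons~\cite{BFS} obtained results of this kind in every dimension and for prescribed sequences of multipliers. In all of these statements the factor $g$ must be unbounded. Badziahin's expectation that Problem~\ref{prob1} has a negative answer is recorded in~\cite{BH}.

\subsection{Geometric progressions}

The interest of Problem~\ref{prob1} comes from the Mixed Littlewood Conjecture of de Mathan \& Teuli\'e~\cite{dMT}. For the constant sequence $\DDD=(b,b,\ldots)$ that conjecture asserts that every real $\alpha$ satisfies
\begin{equation}\label{eq_mlc}
\inf_{k\ge0}\ \inf_{q\ge1}\ q\cdot\|qb^k\alpha\|=0 .
\end{equation}
For prime $b$ this is the $p$-adic Littlewood Conjecture, whose exceptional set has Hausdorff dimension zero~\cite{EK}. To deduce~\eqref{eq_mlc} one needs only a very special case of Problem~\ref{prob1}, namely $c(b^k\alpha)\to0$; see~\cite{BBEK,BH,VV}. We show that this special case is false for infinitely many bases $b$. We also bound $c(b^k\alpha)$ from below for \textit{every} $k$.

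Let $s(k)$ be the number of non-zero ternary digits of $k$. For an even integer $b=2^eb'$ with $b'$ odd, put
$$
\lambda(b):=\min\left\{\log_32,\ \frac{\log_3b'}{e}\right\}.
$$

\begin{theorem}\label{th_main}
Let $b=6m^2$, where $m\in\NN$. There exist $\kappa=\kappa(b)>0$ and uncountably many real numbers $\alpha$ such that
\begin{equation}\label{eq_main}
c(b^k\alpha)\ \ge\ \kappa\cdot\max\left\{4^{-s(k)},\ k^{-\lambda(b)}\right\}\qquad\mbox{for all }k\in\NN .
\end{equation}
\end{theorem}

Taking $k=3^j$ answers Problem~\ref{prob1} inside a single geometric progression.

\begin{corol}\label{cor1}
There are uncountably many $\alpha$ with $\limsup_{k\to\infty}c(6^k\alpha)>0$.
\end{corol}

For the numbers in Theorem BBEK the sequence $c(b^k\alpha)$ decays exponentially in $k$. Since $\lambda(6\cdot4^j)\le1/(2j+1)$, Theorem~\ref{th_main} replaces this by an arbitrarily small power of $k$.

\begin{corol}\label{cor2}
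For every $\epsilon>0$ there exist an integer $b\ge2$ and a real number $\alpha$ with $\inf_{k\in\NN}k^{\epsilon}c(b^k\alpha)>0$.
\end{corol}

\noindent{\bf Remark.} These results fall short of disproving~\eqref{eq_mlc}. The right hand side of~\eqref{eq_main} is not bounded away from zero, and a Lagrange constant gives no control of small $q$. The method also gives nothing for prime $b$, so it does not decide the conjecture $\inf_kc(2^k\alpha)=0$ formulated by Vitorino \& Vukusic~\cite{VV}.

\subsection{The idea of the construction}

We label the unit squares of a quadrant by residues modulo $6$ and attach a rational matrix to each edge, in such a way that the product around every square is scalar. The horizontal matrices contain a translation by $6n$, which is large in $\RR$. The vertical ones contain a translation by $1/n$, which is large in $\QQ_\ell$ for the primes $\ell\mid n$. A row then behaves like a continued fraction with bounded partial quotients, and passing to the next row replaces a lattice by a sublattice of index about $6n^2$. Only finitely many matrices occur, so all rows obey the same bounds.

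These sublattices lie in a certain $\ell$-adic direction $\eta$, whereas multiplication by an integer corresponds to the direction $\infty$. We therefore build $\alpha$ from repeated initial pieces of the bottom row, choosing the numbers of repetitions so that the two directions approach each other. The loss in~\eqref{eq_main} arises because the $2$-part of the index fluctuates slightly along a row.

Several ingredients have precedents. The relation we use is a form of the zero curvature equation for Hirota's discrete sine-Gordon equation~\cite{Hirota,BP}, at a special value of its parameter. Square tilings that encode diagonal actions on arithmetic quotients were studied by Mozes~\cite{Mozes}. The idea that a self-similar tiling can defeat a statement of Littlewood type is due to Adiceam, Nesharim \& Lunnon~\cite{ANL}, who worked with power series over a finite field; see also~\cite{LS}. None of these results is needed in the proof.

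\section{Admissible tilings}\label{sec_til}

For $z=(x,y)\in\ZZ^2$ put $\varepsilon(z):=(-1)^{x+y}$. Call the vertex $z$ \textit{white} if $\varepsilon(z)=1$ and \textit{black} otherwise. The \textit{square} $z$ is the unit square with lower left corner $z$, and it has the colour of that corner. A \textit{tiling} of a rectangle or a quadrant assigns a label $T(z)\in\ZZ/6\ZZ$ to each of its squares.

Let $\omega:=2+\sqrt3$. To a label $a$ we attach a pair of integers $(v,w)$ and the numbers
$$
\tau(a):=\frac{v+w\sqrt3}{v-w\sqrt3},\qquad \rho(a):=\frac{v^2-3w^2}{v^2+3w^2},
$$
as follows:
$$
\begin{array}{c|cccccc}
a&0&1&2&3&4&5\\ \hline
(v,w)&(1,0)&(3,1)&(1,1)&(0,1)&(1,-1)&(3,-1)\\
\tau(a)&1&\omega&-\omega&-1&-1/\omega&1/\omega\\
\rho(a)&1&1/2&-1/2&-1&-1/2&1/2
\end{array}
$$
The argument of $v+w\sqrt{-3}$ is $\pi a/6$ modulo $\pi$. From the table,
\begin{equation}\label{eq_tau}
\tau(-a)=\frac1{\tau(a)},\qquad \tau(3-a)=-\tau(a),\qquad \tau(a-2)\tau(a)\tau(a+2)=-\tau(3a+3).
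\end{equation}
In particular $\tau(a)\tau(a+3)=-1$.

Let $a,a'$ be the labels of the two squares immediately to the right of a vertex $z$. The \textit{weight} of $z$ is $a+a'$ if $z$ is white, and $\tau(a)\tau(a')$ if $z$ is black.

\begin{definition}
A tiling is \textbf{admissible} if the following conditions hold.
\begin{itemize}
\item[(T1)] At each interior vertex, the two squares on the left give the same weight as the two squares on the right.
\item[(T2)] Horizontally adjacent labels have non-zero difference.
\item[(T3)] Vertically adjacent labels have non-zero sum.
\end{itemize}
\end{definition}

\subsection{A substitution}

Given a tiling $T$, dilate it by $3$ and replace each white, respectively black, square with label $a$ by the block
$$
\begin{array}{|c|c|c|}\hline
3-a&2-a&a+1\\ \hline
a+2&3a+3&a-2\\ \hline
a-1&-2-a&3-a\\ \hline
\end{array}
\qquad\mbox{respectively}\qquad
\begin{array}{|c|c|c|}\hline
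a+1&2-a&3-a\\ \hline
a-2&3a+3&a+2\\ \hline
3-a&-2-a&a-1\\ \hline
\end{array}\ .
$$
Denote the result by $\sigma T$. The two blocks are mirror images of each other, and the vertices $z$ and $3z$ have the same colour.

\begin{proposition}\label{prop_sub}
If $T$ is admissible then so is $\sigma T$. The weight of $3z$ in $\sigma T$ equals the weight of $z$ in $T$. If $3\nmid y$, then in $\sigma T$ the vertex $(3x,y)$ has weight $\pm1$ if it is white and weight $-1$ if it is black.
\end{proposition}

\begin{proof}
We check (T1) at four kinds of vertices. The conditions are invariant under left-right reflection, so mirror images need not be treated separately.

\textit{Vertices inside a block.} In the first block, the white vertices $(1,1)$ and $(2,2)$ require
$$
(a-1)+(a+2)\equiv(-2-a)+(3a+3),\qquad (3a+3)+(2-a)\equiv(a-2)+(a+1)
$$
modulo $6$, and both congruences hold. The black vertices $(2,1)$ and $(1,2)$ require
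$$
\tau(-2-a)\tau(3a+3)=\tau(3-a)\tau(a-2),\qquad \tau(a+2)\tau(3-a)=\tau(3a+3)\tau(2-a),
$$
and both equations follow from~\eqref{eq_tau}.

\textit{Vertices inside a vertical side.} The two columns that meet along such a side are given by the same formula in the labels of their parents. Read upwards, this formula is either $(a-1,a+2,3-a)$ or $(3-a,a-2,a+1)$. The first gives a black vertex of weight $-1$ and a white vertex of weight $5$. The second gives a white vertex of weight $1$ and a black vertex of weight $-1$. These weights do not depend on $a$.

\textit{Vertices inside a horizontal side.} Suppose the upper parent is white. Then the row $(a-1,-2-a,3-a)$ lies above the row $(a'+1,2-a',3-a')$. The first of the two vertices is black, and $\tau(-2-a)=-\tau(a-1)$ while $\tau(2-a')=-\tau(a'+1)$. The second is white, and both sums equal $-a-a'$.

\textit{Vertices $3z$.} If $z$ is white, the two labels above it decrease by $1$ and the two below it increase by $1$. If $z$ is black, each of the four labels $a$ becomes $3-a$, so each value of $\tau$ changes sign. In both cases the weights are unchanged.

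It remains to check (T2) and (T3). Adjacent labels within a block have opposite parity. Across a vertical side the differences are $\pm(a-a')$, and across a horizontal side the sums are $\pm(a+a')$, where $a$ and $a'$ label the parents.
\end{proof}

\subsection{The tiling $T$}

For $r\in\ZZ$, apply $\sigma^N$ to the single square $(0,0)$ with label $4+r+N$. The substitution lowers the label of this corner square by $1$, so the resulting tilings extend one another as $N$ grows. Their union is an admissible tiling $T_r$ of the quadrant, and
$$
\sigma T_{r+1}=T_r,\qquad T_{r+6}=T_r .
$$
From now on $T:=T_0$. Its bottom row begins $4,5,4$ and its next row begins $1,0,3$. The letter $N$ will always denote a positive multiple of $6$, and we put $L_N:=2\cdot3^N$.

\begin{lemma}\label{lem_col}
In the tiling $T$ the following hold.
\begin{itemize}
\item[(a)] Each vertex $(0,y)$ with $y\ge1$ has weight $\pm1$ if it is white and $-1$ if it is black.
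\item[(b)] $T(L_N,y)=T(0,y)$ for $0\le y<3^N$.
\item[(c)] The black vertex $(L_N,3^N)$ has weight $1/\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), remove the largest power of $3$ from $y$ and apply Proposition~\ref{prop_sub}. Since $T=\sigma^NT$, part (b) follows from $T(2,0)=T(0,0)$. Likewise the weight in (c) is that of the vertex $(2,1)$, which is $\tau(4)\tau(3)$.
\end{proof}

Let $\chi(a)=1$ if $3\mid a$ and $\chi(a)=0$ otherwise. Define
$$
S_r(x,y):=\sum_{0\le i<x}\varepsilon(i,y)\,\chi(T_r(i,y)),\qquad \Delta_r(y):=\sup_{x\ge0}|S_r(x,y)|,
$$
and omit the subscript when $r=0$.

\begin{lemma}\label{lem_disc}
We have $S(L_N,0)=0$ and $\Delta(0)\le1$. For $y\ge1$,
$$
\Delta(y)\le\min\{1+2s(y),\ 2+\log_3y\}.
$$
\end{lemma}

\begin{proof}
The alternating sums of $\chi$ along the bottom, middle and top rows of either block are $\chi(a)$, $-\chi(a)$ and $\chi(a)$. Hence
$$
S_r(3x,3y+d)=S_{r+1}(x,y)\qquad(d=0,1,2).
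$$
This gives $S(L_N,0)=S(2,0)=0$. Every integer is within $1$ of a multiple of $3$, so it also gives
\begin{equation}\label{eq_digit}
\Delta_r(3y+d)\le\Delta_{r+1}(y)+1 .
\end{equation}

Define the \textit{level} of the square $(x,y)$ of $T_r$ to be the smaller of $S_r(x,y)$ and $S_r(x+1,y)$. Take a square $(x,y)$ of $T_{r+1}$ with label $a$, and write $H=S_{r+1}(x,y)$. Along the bottom of its block $S_r$ takes the values
$$
\begin{array}{ll}
H,\ \ H+\chi(a-1),\ \ H,\ \ H+\chi(a)&\mbox{if the square is white},\\[2pt]
H,\ \ H-\chi(a),\ \ H-\chi(a)+\chi(a-1),\ \ H-\chi(a)&\mbox{if it is black}.
\end{array}
$$
In both cases the three bottom squares have the same level as their parent. By iteration,
\begin{equation}\label{eq_zeros}
\Delta_r(3^jy)\le\Delta_{r+j}(y)+1\qquad\mbox{for every }j\in\NN .
\end{equation}
Each square of row $0$ descends in this way from a corner square, which has level $0$. Thus $\Delta_r(0)\le1$.

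Now build up $y$ from its leading ternary digit. Applying~\eqref{eq_digit} to every digit gives the bound $2+\log_3y$. Applying it to the non-zero digits, and~\eqref{eq_zeros} to each run of zeros, gives the bound $1+2s(y)$.
\end{proof}

We shall meet $S$ through the products
\begin{equation}\label{eq_mu}
\mu(x,y):=\prod_{0\le i<x}\rho(T(i,y))^{\varepsilon(i,y)}=\pm2^{\,S(x,y)-\sum_{0\le i<x}\varepsilon(i,y)} .
\end{equation}
The equality holds because $\rho(a)=\pm2^{\chi(a)-1}$. The last sum is $0$ for even $x$ and $\pm1$ for odd $x$.

\section{Matrices attached to the tiling}\label{sec_mat}

Fix $b=6m^2$. For a large integer $j_0$ put
$$
t:=b^{3^{j_0}}=6n^2,\qquad\mbox{where }\ n:=m\,b^{(3^{j_0}-1)/2}.
$$
As $j_0\to\infty$ we have $n\to\infty$, and $|n|_\ell\to0$ for each prime $\ell\mid b$. We fix $j_0$ large enough for the finitely many requirements below. Implied constants may depend on $b$ and on this choice, but on nothing else.

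Matrices act on the projective line by M\"obius transformations. Unless entries are displayed, equalities between matrices are understood in $\PGL_2$. For a label $a$ with pair $(v,w)$ let
$$
W(a):=\begin{pmatrix}v&-3w\\ w&v\end{pmatrix},\qquad
B(a):=\begin{pmatrix}v&-3w\\ w&-v\end{pmatrix},\qquad\mbox{and let}\qquad
u(h):=\begin{pmatrix}1&h\\0&1\end{pmatrix}.
$$
Replacing $a$ by $-a$ amounts to replacing $w$ by $-w$. The matrix $W(a)$ represents multiplication by $v+w\sqrt{-3}$, so $W(a)W(a')=W(a+a')$. The matrix $B(a)$ is an involution, and
\begin{equation}\label{eq_BB}
B(-a)B(a')=\begin{pmatrix}vv'+3ww'&-3(vw'+wv')\\-(vw'+wv')&vv'+3ww'\end{pmatrix}
\end{equation}
represents multiplication by $(v-w\sqrt3)(v'-w'\sqrt3)$. Its class is therefore determined by $\tau(a)\tau(a')$. It sends $\infty$ to $0$ precisely when $\tau(a)\tau(a')=-1$.

Write $G_z=W$ for white $z$ and $G_z=B$ for black $z$. For $z=(x,y)$ and $a=T(z)$ define
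\begin{align*}
J(z)&:=G_z(-T(x,y-1))^{-1}\,G_z(a)\qquad(y\ge1),\\
X(z)&:=G_z(a)^{-1}\,u(-6n\varepsilon(z))\,G_{(x+1,y)}(a),\\
Y(z)&:=u(\varepsilon(z)/n)\,J(x,y+1).
\end{align*}
The class of $J(z)$ depends only on the colour and the weight of $z$. By (T1), at an interior vertex it may equally be computed from the two squares on the left. There are only finitely many different $X(z)$ and $Y(z)$. They lie in $\PGL_2(\ZZ_\ell)$ for all primes $\ell\nmid b$, because $\det W(a)$ and $\det B(a)$ divide $12$.

\subsection{The relation around a square}

\begin{proposition}\label{prop_flat}
For all $x,y\ge0$ we have $X(x,y)\,Y(x+1,y)=Y(x,y)\,X(x,y+1)$.
\end{proposition}

\begin{proof}
Put $K(a):=u(6n)W(a)u(1/n)B(-a)$ and $h:=v^2-3w^2$. Multiplying out gives
$$
K(a)=\begin{pmatrix}h-vw/n&-6nh-v^2/n\\-w^2/n&-h-vw/n\end{pmatrix}.
$$
Changing the sign of $w$ turns this matrix into minus its adjugate. Hence $K(-a)^{-1}=K(a)$; that is,
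\begin{equation}\label{eq_square}
B(a)\,u(-1/n)\,W(a)\,u(-6n)=u(6n)\,W(a)\,u(1/n)\,B(-a).
\end{equation}
Let $a=T(x,y)$ and $a'=T(x,y+1)$, and compute $J(x+1,y+1)$ from the left. If $(x,y)$ is white, the proposition reads
$$
W(-a)u(-6n)B(a)\cdot u(-1/n)W(a)W(a')=u(1/n)B(-a)B(a')\cdot B(a')u(6n)W(a').
$$
If $(x,y)$ is black, it reads
$$
B(a)u(6n)W(a)\cdot u(1/n)B(-a)B(a')=u(-1/n)W(a)W(a')\cdot W(-a')u(-6n)B(a').
$$
In each equation the factors involving $a'$ cancel, and what remains is a rearrangement of~\eqref{eq_square}.
\end{proof}

Define the horizontal and vertical products
$$
A(x):=X(0,0)X(1,0)\cdots X(x-1,0),\qquad V(x,y):=Y(x,0)Y(x,1)\cdots Y(x,y-1).
$$
Proposition~\ref{prop_flat} gives
\begin{equation}\label{eq_flat}
X(x,0)\,V(x+1,y)=V(x,y)\,X(x,y).
\end{equation}

\subsection{Contraction}

Let $\GGG$ be the finite set of matrices $W(a)W(-a')$ and $B(a)B(a')$ with $a\ne a'$. The lower left entry $g_{21}$ of each $g\in\GGG$ is $\pm(wv'-vw')$, which is non-zero. By (T3) every $J(z)$ belongs to $\GGG$. Call a matrix $u(\pm h)g$ with $g\in\GGG$ an \textit{$h$-step}. Then each $Y(z)$ is a $1/n$-step. By (T2), with $z'=z+(1,0)$,
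\begin{equation}\label{eq_hstep}
G_z(T(z))\,X(z)\,G_{z'}(T(z'))^{-1}\quad\mbox{is a $6n$-step.}
\end{equation}

Over $\QQ_\ell$ we give vectors and matrices the maximum norm. The next lemma is the usual ping-pong estimate.

\begin{lemma}\label{lem_pp}
Let $F$ be $\RR$ or $\QQ_\ell$. There is $R\ge1$, depending only on $F$, such that the set $D:=\{\zeta\in F:|\zeta|\ge R\}\cup\{\infty\}$ has the following properties whenever $|h|\ge3R$ and $f_i=u(\pm h)g_i$ are $h$-steps.
\begin{itemize}
\item[(a)] $f_i(D)\subset\{|\zeta|\ge2R\}\subset D$, and $f_1\cdots f_j(D)$ has diameter at most $2^{2-j}R$.
\item[(b)] If $g,g'\in\GGG$ and $g(\infty)\ne g'(\infty)$, then $g(D)\cap g'(D)=\emptyset$.
\item[(c)] If $F=\QQ_\ell$ and the vector $\xi$ represents a point of $D$, then
$$
\frac{|f_1\cdots f_j\,\xi|}{|\xi|}=|h|^j\prod_{i=1}^j|(g_i)_{21}|\asymp|f_1\cdots f_j| .
$$
\end{itemize}
\end{lemma}

\begin{proof}
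No element of $\GGG$ fixes $\infty$. So for large $R$ part (b) holds, each $g\in\GGG$ maps $D$ into $\{|\zeta|\le R\}$, and $|g(\zeta)-g(\zeta')|\le|\zeta-\zeta'|/2$ for finite $\zeta,\zeta'\in D$. This proves (a).

For (c), we may also assume that $R|g_{21}|>|g_{22}|$ for all $g\in\GGG$. Then the second coordinate of $g\xi$ has absolute value $|g_{21}||\xi|$, and the first is at most $R$ times as large. Hence $|u(\pm h)g\xi|=|h||g_{21}||\xi|$, and the equality follows by induction. Applying it to two fixed independent vectors gives the estimate for the matrix norm.
\end{proof}

We take $j_0$ so large that the lemma applies to $h=6n$ over $\RR$, and to $h=1/n$ over $\QQ_\ell$ for all $\ell\mid b$.

For invertible matrices $M_i$ over $F$ and $\zeta\in\PP^1(F)$, write $M_i\to\zeta$ if every limit point of the $M_i$, scaled to have norm $1$, has rank one and image $\zeta$. This relation is unaffected if the $M_i$ are multiplied on the right by matrices from a finite set of invertible matrices. It holds whenever the sets $M_i(D)$ shrink to $\zeta$. Indeed, a limit point then cannot be invertible, and a matrix of rank one sends every point of $D$, with at most one exception, to its image.

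\section{The $\ell$-adic behaviour of the products}\label{sec_ell}

For a prime $\ell$ and $M\in\PGL_2(\QQ_\ell)$ put
$$
H_\ell(M):=|M|_\ell^2/|\det M|_\ell .
$$
This quantity is submultiplicative and invariant under inversion. If $E$ is a non-singular integer matrix with coprime entries, then $|\det E|=\prod_\ell H_\ell(E)$. We equip $\PP^1(\QQ_\ell)$ with the ultrametric $d_\ell(\xi,\xi')=|\det(\xi,\xi')|_\ell/(|\xi|_\ell|\xi'|_\ell)$, which $M$ distorts by a factor of at most $H_\ell(M)$.

In the rest of this section $\ell$ divides $b$.

\subsection{The columns}

By Lemma~\ref{lem_pp}, as $y\to\infty$ the sets $V(x,y)(D)$ shrink to a point $\eta_x\in\PP^1(\QQ_\ell)$. Letting $y\to\infty$ in~\eqref{eq_flat} gives $X(x,0)\eta_{x+1}=\eta_x$. Therefore
\begin{equation}\label{eq_eta}
\eta_x=A(x)^{-1}\eta_0 .
\end{equation}
Put
$$
\nu(z):=\left|\frac{J(z)_{21}^2}{\det J(z)}\right|_\ell,\qquad \Phi_\ell(x,y):=|n|_\ell^{-2y}\prod_{j=1}^y\nu(x,j).
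$$

\begin{lemma}\label{lem_V}
For all $x,y\ge0$,
\begin{equation}\label{eq_Phi}
H_\ell(V(x,y))\asymp\Phi_\ell(x,y)=\Phi_\ell(0,y)\left|\frac{\mu(x,0)}{\mu(x,y)}\right|_\ell,\qquad \Phi_\ell(0,y)\asymp|t|_\ell^{-y}.
\end{equation}
Moreover, if $V=V(x,y)$ and $d_\ell(\xi,\eta_x)\le H_\ell(V)^{-1}$, then
\begin{equation}\label{eq_adj}
|\adj(V)\,\xi|_\ell\ll\frac{|\det V|_\ell}{|V|_\ell}\,|\xi|_\ell .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate is Lemma~\ref{lem_pp}(c).

Let $a=T(x,j-1)$ and $a'=T(x,j)$. The matrices $J(x,j)$ and $J(x+1,j)$ are $W(a)W(a')$ and $B(-a)B(a')$, the former belonging to the white vertex. By~\eqref{eq_BB} their lower left entries agree up to sign. Since $\det B(a)=-\rho(a)\det W(a)$, we get
$$
\frac{\nu(x+1,j)}{\nu(x,j)}=|\rho(a)|_\ell^{\,\varepsilon(x,j-1)}\,|\rho(a')|_\ell^{-\varepsilon(x,j)}.
$$
The product over $j=1,\ldots,y$ telescopes. Taking the product over the columns as well gives the equality in~\eqref{eq_Phi}.

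By Lemma~\ref{lem_col}(a), $J(0,j)$ is $W(\pm1)$ at white vertices and $\left(\begin{smallmatrix}0&3\\1&0\end{smallmatrix}\right)$ at black ones. So $\nu(0,j)$ alternates between $|12|_\ell^{-1}$ and $|3|_\ell^{-1}$, and $\Phi_\ell(0,y)\asymp|6n^2|_\ell^{-y}$.

Finally, represent $\xi$ and $\eta_x$ by unit vectors whose difference has norm at most $H_\ell(V)^{-1}$. Since $V^{-1}\eta_x\in D$, Lemma~\ref{lem_pp}(c) gives $|V^{-1}\eta_x|_\ell\asymp|V|_\ell^{-1}$, which is~\eqref{eq_adj} for $\eta_x$. The difference contributes at most $|V|_\ell/H_\ell(V)=|\det V|_\ell/|V|_\ell$.
\end{proof}

\subsection{The bottom row}

Put $\gamma_N:=A(L_N)$.

\begin{lemma}\label{lem_A}
We have $H_\ell(A(x))\ll1$ for all $x$. All the $\gamma_N$ lie in one compact subgroup of $\PGL_2(\QQ_\ell)$.
\end{lemma}

\begin{proof}
The matrix $W(a)^{-1}B(a)$ is upper triangular with diagonal entries $1$ and $-\rho(a)$. So, with $a=T(x,0)$,
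$$
X(x,0)=\begin{pmatrix}1&*\\0&-\rho(a)^{\varepsilon(x,0)}\end{pmatrix}+nZ,
$$
where the entry $*$ and the matrix $Z$ range over finite sets independent of $n$. By~\eqref{eq_mu} and Lemma~\ref{lem_disc}, $\mu(x,0)$ takes only finitely many values and $\mu(L_N,0)=\pm1$.

Let $F_x:=\diag(\ell^r,\mu(x,0))$. The matrix $F_xX(x,0)F_{x+1}^{-1}$ has diagonal entries $\pm1+O(|n|_\ell)$, upper right entry $O(\ell^{-r})$ and lower left entry $O(\ell^{r}|n|_\ell)$, where the error terms are measured $\ell$-adically and their constants depend only on $\ell$. Choose first $r$ and then $j_0$ large. This matrix then lies in $\mathrm{GL}_2(\ZZ_\ell)$ for every $x$. Hence $A(x)\in F_0^{-1}\mathrm{GL}_2(\ZZ_\ell)F_x$, and both statements follow.
\end{proof}

\subsection{Moving a point towards $\eta$}

Let $\mathbf P:=\prod_{\ell\mid b}\PP^1(\QQ_\ell)$, with the metric $d=\max_\ell d_\ell$ and the diagonal action of $\PGL_2(\QQ)$. Let $\eta\in\mathbf P$ be the point whose components are the points $\eta_0$.

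\begin{proposition}\label{prop_steer}
There are neighbourhoods $U_N$ of $\eta$ and numbers $\delta_N\to0$ such that every $\xi\in U_N$ has the following properties.
\begin{itemize}
\item[(a)] $d(\gamma_N^j\xi,\eta)\le\delta_N$ for all $j\in\ZZ$.
\item[(b)] Every neighbourhood of $\eta$ contains $\gamma_N^{-j}\xi$ for arbitrarily large $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\ell\mid b$. By Lemma~\ref{lem_col}(b), the products defining $\eta_0$ and $\eta_{L_N}=\gamma_N^{-1}\eta_0$ share their first $3^N-1$ steps. Hence $d(\gamma_N\eta,\eta)\to0$. The next steps are $u(1/n)J(0,3^N)$ and $u(1/n)J(L_N,3^N)$. By Lemma~\ref{lem_col}, the matrix $J(0,3^N)$ sends $\infty$ to $0$ and $J(L_N,3^N)$ does not. Lemma~\ref{lem_pp}(b) now shows that $\gamma_N\eta_0\ne\eta_0$.

Since $T(L_N,0)=T(0,0)=4$, it follows from~\eqref{eq_hstep} that $W(4)\gamma_NW(4)^{-1}$ is a product of $6n$-steps. By Lemma~\ref{lem_pp}(a) over $\RR$, no positive power of $\gamma_N$ is scalar. A non-scalar power of a $2\times2$ matrix has the same eigenlines as the matrix itself. So no positive power of $\gamma_N$ fixes $\eta_0$.

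By Lemma~\ref{lem_A}, some power $\gamma_N^M$ is so close to the identity in each $\PGL_2(\QQ_\ell)$, $\ell\mid b$, that $j\mapsto\gamma_N^{Mj}$ extends to an analytic homomorphism $j\mapsto\exp(jZ_\ell)$ on $\ZZ_\ell$. The point $\eta_0$ is not an eigenline of $Z_\ell$, so the map $j\mapsto\exp(jZ_\ell)\eta_0$ has non-zero derivative at $0$. Therefore
$$
U_N:=\prod_{\ell\mid b}\{\exp(jZ_\ell)\eta_0:\ j\in\ZZ_\ell\}
$$
is a neighbourhood of $\eta$. The integers exceeding any given bound are dense in $\prod_{\ell\mid b}\ZZ_\ell$. This proves (b), and shows that $U_N$ lies in the closure of the orbit of $\eta$ under $\gamma_N$.

Finally, Lemma~\ref{lem_A} and the ultrametric inequality give $d(\gamma_N^j\eta,\eta)\ll d(\gamma_N\eta,\eta)$ for all $j\in\ZZ$. This proves (a).
\end{proof}

\section{Proof of Theorem~\ref{th_main}}

\subsection{Preliminaries}

The following lemma converts a sequence of matrices into a bound for a Lagrange constant. Distances in $\PP^1(\RR)$ are angles between lines.

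\begin{lemma}\label{lem_crit}
Let $\KKK\subset\PGL_2(\RR)$ be finite and let $\delta>0$. Suppose that $\beta\in\RR$ and that $E_i$ are integer matrices with $E_i\to\beta$ such that, for all large $i$,
\begin{itemize}
\item[(E1)] $E_i^{-1}E_{i+1}\in\KKK$;
\item[(E2)] the distance between $E_i^{-1}(\beta)$ and $E_i^{-1}(\infty)$ is at least $\delta$;
\item[(E3)] $0<|\det E_i|\le\Theta$.
\end{itemize}
Then $c(\beta)\ge\kappa_0/\Theta$, where $\kappa_0>0$ depends only on $\KKK$ and $\delta$.
\end{lemma}

\begin{proof}
Let $l_i$ and $l_i'$ be the Euclidean norms of the rows $(1,-\beta)E_i$ and $(0,1)E_i$. Then $l_il_i'\ge|\det E_i|$. The ratio $r_i:=l_i/l_i'$ equals $|E_i(\sqrt{-1})-\beta|$, so it tends to zero. By (E1), $r_{i+1}\gg_{\KKK}r_i$ for large $i$.

Take $p\in\ZZ$ and $q\in\NN$. The vector $E_i^{-1}(p,q)^{\mathsf T}$ has length at least $1/|\det E_i|$. On this vector the two rows take the values $p-q\beta$ and $q$. By (E2) the angle between the rows is at least $\delta$, and so
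$$
\max\left\{\frac{|p-q\beta|}{l_i},\frac q{l_i'}\right\}\gg_\delta\frac1{|\det E_i|}.
$$
Square this and multiply by $l_il_i'$. For some $\kappa_1=\kappa_1(\delta)>0$ and all $i\ge i_0$ we obtain
$$
\max\{|p-q\beta|^2/r_i,\ q^2r_i\}\ge\kappa_1/\Theta .
$$
For large $q$, take the least $i\ge i_0$ with $q^2r_i<\kappa_1/\Theta$. Then $i>i_0$, so $r_i\gg_{\KKK,\delta}1/(\Theta q^2)$. Hence $|p-q\beta|^2\ge\kappa_1r_i/\Theta\gg_{\KKK,\delta}(\Theta q)^{-2}$.
\end{proof}

\subsection{Construction of $\alpha$}

From now on $D\subset\PP^1(\RR)$ is the real set of Lemma~\ref{lem_pp}, and $D_0:=W(4)^{-1}D$. By weak approximation there is a rational number $\xi_0$ which lies in $U_6$ and, as a real number, outside $D_0$. Choose $P_0\in\mathrm{SL}_2(\ZZ)$ with $P_0(\xi_0)=\infty$. Using Proposition~\ref{prop_steer}(b), choose positive integers $j_6,j_{12},\ldots$ in turn so that
$$
\gamma_N^{-j_N}\cdots\gamma_{12}^{-j_{12}}\gamma_6^{-j_6}\xi_0\in U_{N+6}\qquad\mbox{for every }N .
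$$

Let $(x_i)_{i\ge0}$ consist of $j_6$ copies of the list $0,1,\ldots,L_6-1$, followed by $j_{12}$ copies of the list $0,1,\ldots,L_{12}-1$, and so on. We say that $i$ belongs to \textit{stage $N$} if $x_i$ comes from a list of length $L_N$. Define
$$
P_{i+1}:=P_iX(x_i,0),\qquad Q_i(y):=P_iV(x_i,y).
$$
At stage $N$ we have $P_i=P_0\gamma_6^{j_6}\cdots\gamma_{N-6}^{j_{N-6}}\gamma_N^jA(x_i)$ for some $j\ge0$. So Lemma~\ref{lem_A}, equation~\eqref{eq_eta} and Proposition~\ref{prop_steer}(a) give, for $\ell\mid b$,
\begin{equation}\label{eq_P}
H_\ell(P_i)\ll1,\qquad d_\ell(P_i^{-1}(\infty),\eta_{x_i})\ll\delta_N .
\end{equation}

Suppose that $i$ belongs to stage $N$ and $y<3^N$. By Lemma~\ref{lem_col}(b), columns $x_{i+1}$ and $x_i+1$ have the same colours and labels up to row $y$. Thus~\eqref{eq_flat} gives
\begin{equation}\label{eq_Q}
Q_{i+1}(y)=Q_i(y)X(x_i,y).
\end{equation}
We also have $Q_i(y+1)=Q_i(y)Y(x_i,y)$ by definition.

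\begin{lemma}\label{lem_real}
There are $\alpha\in\RR$ and $\delta\gg1$ with the following property. For each fixed $y\ge0$ we have $Q_i(y)\to\alpha$ over $\RR$, and for large $i$ the distance between $Q_i(y)^{-1}(\alpha)$ and $Q_i(y)^{-1}(\infty)$ is at least $\delta$.
\end{lemma}

\begin{proof}
Put $\tilde Q_i:=Q_i(y)G_z(T(z))^{-1}$, where $z=(x_i,y)$. By~\eqref{eq_Q} and~\eqref{eq_hstep}, $\tilde Q_i^{-1}\tilde Q_{i+1}$ is a $6n$-step for all large $i$, and for all $i$ when $y=0$. So from that point on the sets $\tilde Q_i(D)$ are nested, and they shrink to a point.

For $y=0$ call this point $\alpha$. It lies in $P_0(D_0)$, so $\alpha\ne\infty$. For any fixed $y$ the matrices $P_i^{-1}\tilde Q_i$ form a finite set, so the limit is again $\alpha$.

For large $i$ we have $\infty\notin\tilde Q_i(D)$ and $\alpha\in\tilde Q_{i+1}(D)$. Hence $|\tilde Q_i^{-1}(\infty)|<R$ and $|\tilde Q_i^{-1}(\alpha)|\ge2R$. Since there are only twelve matrices $G_z(a)$, the lemma follows.
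\end{proof}

\begin{lemma}\label{lem_det}
Fix $y,y'\ge0$, and let $E$ be an integer matrix with coprime entries which is proportional to $\diag(t^y,1)\,Q_i(y')$. For all large $i$,
$$
|\det E|\ll\prod_{\ell\mid b}\max\{\Psi_\ell,\Psi_\ell^{-1}\},\qquad\mbox{where }\ \Psi_\ell:=|t|_\ell^y\,\Phi_\ell(x_i,y').
$$
\end{lemma}

\begin{proof}
If $\ell\nmid b$ then $H_\ell(E)=1$. Let $\ell\mid b$ and write $V=V(x_i,y')$. Scale $P_i$ so that $|P_i|_\ell=1$. Then $|\det P_i|_\ell\asymp1$ by~\eqref{eq_P}.

The first row of $\diag(t^y,1)P_iV$ has norm at most $|t|_\ell^y|V|_\ell$. The second row has the same norm as $\adj(V)\xi$, where the vector $\xi=\adj(P_i)(1,0)^{\mathsf T}$ represents $P_i^{-1}(\infty)$. For fixed $y'$ there are only finitely many possible $V$. So by~\eqref{eq_P} the estimate~\eqref{eq_adj} applies once $i$ is large, and the second row has norm $\ll|\det V|_\ell/|V|_\ell$. Consequently
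$$
H_\ell(E)\ll\max\left\{|t|_\ell^yH_\ell(V),\ \big(|t|_\ell^yH_\ell(V)\big)^{-1}\right\}.
$$
Now use~\eqref{eq_Phi} and multiply over all primes.
\end{proof}

By~\eqref{eq_Phi} and~\eqref{eq_mu}, the quantities in Lemma~\ref{lem_det} satisfy
\begin{equation}\label{eq_Psi}
\Psi_\ell\asymp|t|_\ell^{\,y-y'}\quad(\ell\mbox{ odd}),\qquad 2^{-\Delta(y')}\ll\Psi_2\,|t|_2^{\,y'-y}\ll2^{\Delta(y')} .
\end{equation}

\subsection{Completion of the proof}

Fix $y\ge0$. Let $(y_i)$ be a bounded sequence of non-negative integers with $|y_{i+1}-y_i|\le1$ for large $i$. Let $E_i$ be an integer matrix with coprime entries proportional to $\diag(t^y,1)Q_i(y_i)$. By~\eqref{eq_Q} and Lemma~\ref{lem_real}, we have $E_i\to t^y\alpha$, and (E1) and (E2) hold with $\KKK$ and $\delta$ independent of $y$. We apply Lemma~\ref{lem_crit} with two choices of $(y_i)$.

\medskip
\noindent\textit{Following a row.} Take $y_i=y$. By Lemma~\ref{lem_det} and~\eqref{eq_Psi}, condition (E3) holds with $\Theta\ll2^{\Delta(y)}$. Lemma~\ref{lem_disc} then gives $c(\alpha)\gg1$ and
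\begin{equation}\label{eq_first}
c(t^y\alpha)\gg\max\{4^{-s(y)},\ y^{-\log_32}\}\qquad(y\ge1).
\end{equation}

\medskip
\noindent\textit{Following a level curve of $\Phi_2$.} Let $y\ge1$. The numbers $\nu(z)$ range over a finite set independent of $n$, and $|\rho(a)|_2\in\{1,2\}$. So, provided $j_0$ is large, for all $x,y'\ge0$ we have
$$
\Phi_2(x,0)=1,\qquad 4\le\frac{\Phi_2(x,y'+1)}{\Phi_2(x,y')}\ll1,\qquad \frac14\le\frac{\Phi_2(x+1,y')}{\Phi_2(x,y')}\le4 .
$$
Let $y_i$ be the least $y'$ with $\Phi_2(x_i,y')\ge|t|_2^{-y}$. Then $1\le y_i\ll y$, and $\Psi_2\asymp1$ for $y'=y_i$. For large $i$, columns $x_{i+1}$ and $x_i+1$ agree in all the relevant rows, and the inequalities above give $|y_{i+1}-y_i|\le1$.

Write $t=2^{\,3^{j_0}e}\,t'$, where $t'=(b')^{3^{j_0}}$. By~\eqref{eq_Psi} and Lemma~\ref{lem_disc},
$$
3^{j_0}e\,|y_i-y|\le\Delta(y_i)+O(1)\le\log_3y+O(1).
$$
Lemma~\ref{lem_det} and~\eqref{eq_Psi} now give $|\det E_i|\ll(t')^{|y_i-y|}\ll y^{(\log_3b')/e}$ for large $i$. Hence
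\begin{equation}\label{eq_second}
c(t^y\alpha)\gg y^{-(\log_3b')/e}.
\end{equation}

\medskip
Given $k\in\NN$, write $k=3^{j_0}y+k_0$ with $0\le k_0<3^{j_0}$. Then $y\le k$ and $s(y)\le s(k)$. Also $c(b^k\alpha)\ge c(t^y\alpha)/t$ by~\eqref{eq_trivial}. So~\eqref{eq_first} and~\eqref{eq_second} imply~\eqref{eq_main}, with $\kappa$ independent of the choice of the $j_N$.

\medskip
It remains to show that the set of numbers satisfying~\eqref{eq_main} is uncountable. Suppose that it can be listed as $\alpha_6,\alpha_{12},\ldots$. None of these numbers is rational, and by Theorem BBEK none is quadratic. At stage $N$ the construction confines $\alpha$ to the set
$$
P_0\gamma_6^{j_6}\cdots\gamma_N^{j_N}(D_0).
$$
As $j_N\to\infty$ this set shrinks to a fixed point of a non-trivial element of $\PGL_2(\QQ)$, and such a point differs from $\alpha_N$. Since $j_N$ may be taken arbitrarily large, we can exclude $\alpha_N$ at stage $N$. The resulting $\alpha$ satisfies~\eqref{eq_main} and is not in the list. This contradiction completes the proof. \qed

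\end{document}
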